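\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{L}_{\operatorname{ren}}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\bd}{\partial}
\newcommand{\kcen}{K_{\operatorname{cen}}}
\newcommand{\kper}{K_{\operatorname{per}}}
\newcommand{\Chi}{\boldsymbol{\chi}}
\newcommand{\re}{\operatorname{Re}}
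\newcommand{\im}{\operatorname{Im}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\bit}{\itshape\bfseries}

\begin{document}

\title{A short proof of the product theorem for lemon limbs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Petersen and Zakeri showed that straightening identifies the main renormalization locus of each lemon limb of cubic polynomials with a product of two finitely punctured Mandelbrot sets. We give a shorter proof of the full theorem which relies only on classical results. Continuity of the inverse follows from injectivity by Rouch\'e's theorem, so no degenerating sequence of cubics has to be analyzed. Surjectivity comes from one explicit surgery on the two quadratic polynomials, which treats all combinatorics and all parameters alike.
\end{abstract}

\maketitle
\tableofcontents

\section{An overview}\label{sec:intro}

A cubic polynomial can be renormalizable around each of its two critical points, and it then determines two points of the Mandelbrot set $\MM$. Petersen and Zakeri \cite{PZ} associate with every periodic angle $t$ of the doubling map a ``lemon limb'' of the cubic connectedness locus, in which a cycle of ray pairs separates the critical points. Their main theorem says that the doubly renormalizable cubics in this limb form a copy of $\MM \times \MM$, with finitely many parabolic parameters removed from each factor.

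The two small Julia sets of such a cubic touch at a periodic point, and this makes two parts of the theorem delicate. First, the renormalization locus is not compact, so a continuous bijection defined on it need not have a continuous inverse. In \cite{PZ} the possible degenerations are excluded using a theory of Hausdorff limits of external rays, Yoccoz's inequality, and parabolic-like maps \cite{Lo}. Second, a surgery that realizes a prescribed pair of quadratics must make room near the preimages of the touching point. The surgery in \cite{PZ} starts from Roesch's theorem \cite{R}, which supplies the cubics with a fixed critical point, and then matches the moduli of all the branches of the filled Julia set at the touching point.

Our proof uses none of these results. For the first part we observe that the question is local. A hybrid class is a complex curve in parameter space, and an isolated intersection of two complex curves survives perturbation. Hence an injective straightening map is open. For the second part we glue the two quadratic dynamical planes directly. We make room by stretching a few sectors in the basins of infinity, but only below a very small potential. The stretching then takes place on a set of small area and hardly changes the pieces to be inserted. Each piece is inserted whole, by one Riemann map.

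Much of the technique has earlier sources. Surgery on invariant sectors is due to Branner and Douady \cite{BD}. The gluing of slit dynamical planes is the intertwining construction of Epstein and Yampolsky \cite{EY} and Ha\"{\i}ssinsky \cite{Ha}, which Inou and Wang \cite{IW} have applied to satellite tuning. Making room by a quasiconformal deformation occurs in \cite{EY} and \cite{PZ}, where its side effects are controlled by a conformal invariant of the filled Julia set. The small area argument replaces that invariant. Inou and Kiwi \cite{IK} used local properties of quadratic straightening to obtain copies of $\MM \times \MM$ in the primitive case, where the locus is compact. Our openness lemma is in the spirit of their work and of Lyubich's lamination by hybrid classes \cite{Ly}. For injectivity we keep the usual pull-back argument, as in \cite{EY,IK,PZ}, and shorten the accompanying area estimate by the classical Koebe argument at conical points.

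\section{Statement of results}\label{sec:results}

We follow the notation of \cite{PZ}. Cubics are written as
$$
P(z)=z^3+3az^2+b \qquad ((a,b) \in \C^2),
$$
with critical points $\om_1=0$ and $\om_2=-2a$. Let $\m_d$ be multiplication by $d$ on $\R/\Z$. Throughout the paper we fix an angle $t$ of period $q \geq 1$ under $\m_2$. We label its orbit as $0 \leq t_1<\cdots<t_q<1$ and define $k$ and the cyclic permutation $\si$ by $t=t_k$ and $\m_2(t_i)=t_{\si(i)}$. The limbs are defined by means of the following statement, which we reprove in \S\ref{ssec:digits}.

\begin{thmx}[Simulating orbits, \cite{PZ}]\label{A}
There are unique angles $x_i,y_i$ $(1 \leq i \leq q)$ such that $\m_3(x_i)=x_{\si(i)}$, $\m_3(y_i)=y_{\si(i)}$ and
$$
0 \leq x_1<y_1<\cdots<x_k<\tfrac12 \leq y_k<\cdots<x_q<y_q<1.
$$
\end{thmx}

The {\bit lemon limb} $\LL(t)$ consists of the cubics with connected filled Julia set $K$ whose external rays $R(x_k),R(y_k)$ have a common landing point. Each pair $R(x_i),R(y_i)$ then lands at a common point $z_i$ and cuts the plane in two. The {\bit wake} $W_i$ is the open side containing the rays with angles in $]x_i,y_i[$. Set $W_0:=\C \sm \bigcup_{i=1}^q \ov{W_i}$ and
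\begin{align*}
\kcen & := \{ z \in K : P^{\circ n}(z) \in \ov{W_0} \ \text{for all} \ n \geq 0 \}, \\
\kper & := \{ z \in K : P^{\circ n}(z) \in \ov{W_{\si^n(k)}} \ \text{for all} \ n \geq 0 \}.
\end{align*}
The {\bit main renormalization locus} $\NN(t)$ is the set of $P \in \LL(t)$ for which the $z_i$ are repelling, $\om_1 \in \kcen$ and $\om_2 \in \kper$. In \cite{PZ} the last two conditions are expressed as connectedness of $\kcen$ and $\kper$, with the critical points marked so that $\om_2$ lies in $W_k$.

For $P \in \NN(t)$ these two sets are the filled Julia sets of quadratic-like restrictions $P:U \to U'$ and $P^{\circ q}:V \to V'$. The restrictions are hybrid equivalent to $Q_c(z)=z^2+c$ and $Q_\nu(z)=z^2+\nu$ for unique $c,\nu \in \MM$, and we write $\Chi(P):=(c,\nu)$. Finally, let $c(\theta)$ be the landing point of the parameter ray of $\MM$ at angle $\theta$, and put
$$
\check{\MM}_t := \MM \sm \{ c(t_1),\ldots,c(t_q) \}, \qquad \check{\MM}_0 = \MM \sm \{ 1/4 \}.
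$$

\begin{thmx}[The product theorem, \cite{PZ}]\label{B}
For every periodic angle $t$ of $\m_2$, the map $\Chi$ is a homeomorphism from $\NN(t)$ onto $\check{\MM}_t \times \check{\MM}_0$.
\end{thmx}

The proof has four parts:

\begin{enumerate}[leftmargin=*]
\item[$\bullet$] In \S\ref{sec:ren} we check that $\Chi$ maps $\NN(t)$ continuously into $\check{\MM}_t \times \check{\MM}_0$ (Lemmas \ref{range} and \ref{local}).
\item[$\bullet$] In \S\ref{sec:inj} we show that $\Chi$ is injective (Theorem \ref{inj}).
\item[$\bullet$] In \S\ref{sec:open} we deduce that $\Chi$ is open (Theorem \ref{open}).
\item[$\bullet$] In \S\ref{sec:surj} we show that $\Chi$ is surjective (Theorem \ref{surj}).
\end{enumerate}

\section{Classical tools and simulating orbits}\label{sec:tools}

We use the following notation:

\begin{enumerate}[leftmargin=*]
\item[$\bullet$] $K,J,G,\phi,R(\theta)$ are the filled Julia set, Julia set, Green's function, B\"ottcher coordinate and external rays of a cubic. The same objects for $Q_c$ carry the subscript $c$.
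\item[$\bullet$] $[\mathcal{S}]$ is $1$ if the statement $\mathcal{S}$ is true and $0$ otherwise.
\item[$\bullet$] $e_i:=\lfloor 2t_i \rfloor$ is the first binary digit of $t_i$, and $j:=\si(k)$.
\end{enumerate}

\subsection{Results that we quote}

Besides textbook material on iteration and quasiconformal maps \cite{M1,BF}, we need the following facts.

\begin{enumerate}[leftmargin=*,label=(F\arabic*)]
\item\label{Frays}
Consider a monic polynomial with connected filled Julia set $K$. Every periodic ray lands, and all rays with the same landing point as it have the same period. An arc in $\C \sm K$ landing at $z \in K$ has a limiting external angle $\theta$, and $R(\theta)$ lands at $z$ through the same access \cite[\S\S17--18]{M1}. If a periodic ray lands at a repelling point, then for nearby monic polynomials it is still smooth and lands at the continuation of that point, and its closure varies continuously \cite{DH1,GM}.

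\item\label{FM}
For $c \in \MM$, the rays $R_c(t_i)$ land at repelling points if and only if $c \in \check{\MM}_t$. The interior of $\MM$ is dense in $\MM$ \cite{DH1,M3}.

\item\label{Fstr}
Every polynomial-like map is hybrid equivalent to a polynomial. A quadratic-like map $f:U \to U'$ with connected Julia set is hybrid equivalent to a unique $Q_c$. If its domains have piecewise smooth boundaries, the equivalence $\varphi$ can be chosen so that $\phi_c \circ \varphi$ extends any given {\bit tubing}, that is, any quasiconformal homeomorphism $T:\ov{U'} \sm U \to \{ r \leq |z| \leq r^2 \}$ with $T \circ f=T^2$ on $\bd U$ \cite[Chapters I, II]{DH2}.

\item\label{Ffam}
Let $\{ f_\la \}$ be an analytic family of quadratic-like maps over a ball $\La \subset \C^n$. There is a continuous map $\chi:\La \to \C$ such that $\chi(\la) \in \MM$ exactly when $f_\la$ has connected Julia set, in which case $f_\la$ is hybrid equivalent to $Q_{\chi(\la)}$. This map is holomorphic on $\chi^{-1}(\Int \MM)$. If its restriction to a one-dimensional disk is not constant, then each point of the disk with image in $\MM$ is isolated in its fiber of the restriction and has positive local degree \cite[Chapters II, IV]{DH2}.

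\item\label{Frick}
Let $h$ be quasiconformal near a compact set $E$. A homeomorphism $H$ of $\C$ which is quasiconformal off $E$ and equals $h$ on $E$ is quasiconformal, and $\bar{\bd}H=\bar{\bd}h$ a.e.\ on $E$ (the Bers--Rickman lemma, see \cite[Chapter I]{DH2}).
\end{enumerate}

\subsection{Ternary digits of the simulating orbits}\label{ssec:digits}

If $s,s' \in [0,1[$ and $s'=\m_d(s)$, then $(d-1)s=\lfloor ds \rfloor+(s'-s)$. Hence
\begin{equation}\label{floor}
\lfloor ds \rfloor = \lfloor (d-1)s \rfloor + [s'<s].
\end{equation}
In particular $e_i=[\si(i)<i]$.

\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{floor}, any solution satisfies
\begin{equation}\label{digits}
3x_i=x_{\si(i)}+e_i+[i>k], \qquad 3y_i=y_{\si(i)}+e_i+[i \geq k].
\end{equation}
This prescribes all ternary digits and proves uniqueness.

Conversely, define $x_i,y_i$ by the periodic expansions \eqref{digits}. They lie in $[0,1[$ because $e_1=0$. Along the list $x_1,y_1,\ldots,x_q,y_q$ both summands of the first digit are non-decreasing. Thus two entries with equal first digits have equal values of $e$, so their images occur in the list in the same order as they do. Two different entries cannot have all their digits equal: the binary expansions would force them to be a pair $x_i,y_i$, and the digits of such a pair differ when the index reaches $k$. The list is therefore strictly increasing. Now \eqref{floor} gives $\lfloor 2x_i \rfloor=[i>k]$ and $\lfloor 2y_i \rfloor=[i \geq k]$, which locates $1/2$.
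\end{proof}

\section{Wakes and renormalization}\label{sec:ren}

\subsection{The dynamical plane}\label{ssec:wakes}

Let $P \in \NN(t)$. Since $P$ maps $\bd W_i$ onto $\bd W_{\si(i)}$, the number of preimages that a point has in $W_i$ is constant on each side of $\bd W_{\si(i)}$. These numbers can be read from the angles in \eqref{digits}. For $i \neq k$ we find that $P:W_i \to W_{\si(i)}$ is conformal. The wake $W_k$ covers $W_j$ twice, and it contains a domain $W'_k$ which maps conformally onto $\C \sm \ov{W_j}$. This domain is bounded by two rays landing at a preimage $z'_k$ of $z_j$. As $P$ is injective near $z_k$, we have $z'_k \neq z_k$, so $\ov{W'_k} \subset W_k$. Since $P$ has degree $3$, each $W_{\si(i)}$ has exactly one more conformal preimage $W_i^\ast$, which lies in $W_0$.

The compact forward invariant set
$$
X:=\kcen \cup \kper \cup P(\kper) \cup \cdots \cup P^{\circ q-1}(\kper)
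$$
contains both critical orbits. It is disjoint from the $W_i^\ast$, and
\begin{equation}\label{X}
X \cap W_k \subset \kper, \qquad X \cap \ov{W'_k}=\{ z'_k \}.
\end{equation}

The quadratic-like restrictions that define $\Chi$ come from the standard thickening \cite{M2}. The domain $U'$ is obtained from $\{ G<1 \}$ by cutting off most of each $W_i$ along a crosscut $\eta_i \subset W_i$. This crosscut descends along a ray close to $R(x_i)$, passes near $z_i$, and returns along a ray close to $R(y_i)$. The domain $V'$ is obtained in the same way with one crosscut in $\C \sm \ov{W_k}$. Then $U$ and $V$ are the components of $P^{-1}(U')$ and $P^{-q}(V')$ containing $\om_1$ and $\om_2$. All boundaries can be taken piecewise smooth and without cusps.

\subsection{Range and continuity of straightening}

\begin{lemma}\label{range}
$\Chi(\NN(t)) \subset \check{\MM}_t \times \check{\MM}_0$.
\end{lemma}

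\begin{proof}
Let $\Chi(P)=(c,\nu)$ and let $\varphi$ be a hybrid equivalence from $P|_U$ to $Q_c$. By \ref{Frays} the image of the tail of $R(x_i)$ has a limiting angle $s_i \in [0,1[$, and $R_c(s_i)$ lands at the repelling point $\varphi(z_i)$. Moreover $\m_2(s_i)=s_{\si(i)}$. We claim that $s_i=t_i$.

This is clear if $q=1$. If $q>1$, the fixed ray $R(0) \subset W_0$ lands at a point of $\kcen$, which differs from the $z_i$ because the ray periods differ. The image of its tail has limiting angle $0$. Hence no $s_i$ is $0$, and the cyclic order of the rays gives $0<s_1 \leq \cdots \leq s_q<1$. Since $s_{\si(i)} \neq s_i$, \eqref{floor} shows that $\lfloor 2s_i \rfloor=[\si(i)<i]=e_i$ for all $i$. So $s_i$ and $t_i$ have the same binary expansion.

By \ref{FM}, $c \in \check{\MM}_t$. Likewise the $P^{\circ q}$-invariant ray $R(x_k)$ corresponds to the angle $0$ for $Q_\nu$. Thus $R_\nu(0)$ lands at a repelling point and $\nu \neq 1/4$.
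\end{proof}

Fix $P_0 \in \NN(t)$. Keeping its domains $U',V'$ and pulling them back by nearby cubics, we obtain two analytic families of quadratic-like maps $P:U_P \to U'$ and $P^{\circ q}:V_P \to V'$ over a ball $\La \subset \C^2$ centered at $P_0$. Let $\chi_1,\chi_2:\La \to \C$ be the maps given by \ref{Ffam}.

\begin{lemma}\label{local}
If $\La$ is small enough, then $\La \cap \NN(t)=\chi_1^{-1}(\MM) \cap \chi_2^{-1}(\MM)$, and $\Chi=(\chi_1,\chi_2)$ on this set. In particular, $\Chi$ is continuous.
\end{lemma}

\begin{proof}
By \ref{Frays}, the repelling points $z_i$ and the wakes persist and vary continuously over $\La$. So $\kcen$ and $\kper$ are defined for all $P \in \La$. It suffices to show that they equal the filled Julia sets $K_1$ and $K_2$ of the two families.

All four sets are upper semicontinuous in $P$, so they stay in small neighborhoods of their positions at $P_0$. Hence $\kcen \subset U_P$ and $\kper \subset V_P$, and invariance gives $\kcen \subset K_1$ and $\kper \subset K_2$. Conversely, an orbit in $K_1$ can enter $W_i$ only near $z_i$, because $\kcen \cap \ov{W_i}=\{ z_i \}$ for $P_0$. Its next point is then in $W_{\si(i)}$, hence near $z_{\si(i)}$, and so on. It would stay near a repelling cycle forever without belonging to it, which is impossible. Thus $K_1=\kcen$. The same argument, with $\C \sm \ov{W_i}$ in place of $W_i$, shows that $P^{\circ n}(K_2) \subset \ov{W_{\si^n(k)}}$ for all $n$. Thus $K_2=\kper$.
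\end{proof}

\section{Injectivity of straightening}\label{sec:inj}

\begin{theorem}\label{inj}
If $P,\tilde{P} \in \NN(t)$ and $\Chi(P)=\Chi(\tilde{P})$, then $P=\tilde{P}$.
\end{theorem}

We first derive this from the following lemma, whose proof ends the section.

\begin{lemma}\label{null}
For $P \in \NN(t)$ the set $K_\infty:=K \sm \bigcup_{n \geq 0} P^{-n}(X)$ has zero area.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{inj}]
Mark the objects of $\tilde{P}$ by tildes and let $B:=\tilde{\phi}^{-1} \circ \phi$. Choose the thickenings so that $\eta_i$ and $\tilde{\eta}_i$ end at the same external angles. The annulus $\ov{U'} \sm U$ consists of $A:=\ov{W_0} \cap \{ 1/3 \leq G \leq 1 \}$ and $2q$ Jordan domains, one in each $W_i$ and each $W_i^\ast$. Put $H=B$ on $A$ and on the equipotential arcs of $\bd U'$. Extend $H$ by piecewise smooth bi-Lipschitz maps $\eta_i \to \tilde{\eta}_i$, then to $\bd U$ by the relation $\tilde{P} \circ H=H \circ P$, and then quasiconformally over the $2q$ Jordan domains.

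If $T$ is a tubing for $\tilde{P}|_{\tilde{U}}$, then $T \circ H$ is one for $P|_U$. By \ref{Fstr}, $H$ therefore extends to a hybrid equivalence $\varphi:U' \to \tilde{U}'$. In the same way we get a hybrid equivalence $\psi:V' \to \tilde{V}'$ which equals $B$ on $\ov{W_k} \cap \{ 3^{-q} \leq G \leq 1 \}$. By uniqueness of lifts along rays, $\varphi=B$ on the rays bounding the $W_i$ and $W_i^\ast$, and $\psi=B$ on those bounding $W_k$ and $W'_k$. We can thus define a quasiconformal homeomorphism of $\C$ by
$$
\Phi_0:=
\begin{cases}
\varphi & \text{on} \ \ov{W_0} \cap \{ G<1 \}, \\
\tilde{P}^{-n} \circ \psi \circ P^{\circ n} & \text{on} \ W_{\si^{-n}(k)} \cap \{ G<3^{-n} \}, \ 0 \leq n<q, \\
B & \text{elsewhere},
\end{cases}
$$
where $\tilde{P}^{-n}$ is the branch from $\tilde{W}_k$ to $\tilde{W}_{\si^{-n}(k)}$. It satisfies $\bar{\bd}\Phi_0=0$ a.e.\ on $X$, and $\tilde{P} \circ \Phi_0=\Phi_0 \circ P$ outside $W'_k$ and the $W_i^\ast$.

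On each of these $q+1$ domains replace $\Phi_0$ by $\tilde{P}^{-1} \circ \Phi_0 \circ P$, using the branch onto the corresponding domain of $\tilde{P}$. The result is a homeomorphism $\Phi_1$ with $\tilde{P} \circ \Phi_1=\Phi_0 \circ P$. It differs from $\Phi_0$ only in $q+1$ Jordan domains disjoint from $X':=X \cup \{ G \geq 1 \}$, so it is isotopic to $\Phi_0$ rel $X'$. Lifting the isotopy repeatedly gives maps $\Phi_n$ with the same dilatation bound such that $\tilde{P} \circ \Phi_{n+1}=\Phi_n \circ P$ and $\Phi_{n+1}=\Phi_n$ on $P^{-n}(X')$.

A subsequence converges to a quasiconformal map $\Phi$. It equals $B$ outside $K$ and agrees with $\Phi_n$ on $P^{-n}(X)$, so $\bar{\bd}\Phi=0$ a.e.\ outside $K_\infty$. By Lemma \ref{null}, $\Phi$ is affine. It fixes $\om_1=0$ and is tangent to the identity at $\infty$. Hence $\Phi$ is the identity and $P=\tilde{P}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{null}]
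Let $w \in K_\infty$ and $w_n:=P^{\circ n}(w)$. A bounded orbit that avoids $W'_k$ either stays in $\ov{W_0}$ or is trapped in the cycle of closed wakes, so it falls into $X$. Hence $w_n \in W'_k$ for infinitely many $n$. If $w$ were in the Fatou set, Sullivan's theorem would give a periodic Fatou component inside $W'_k$. Such a component contains a postcritical point or has its boundary in the postcritical closure, contrary to \eqref{X}. So $w \in J$.

We claim that there is a $\delta>0$ such that, for infinitely many $n$, the disk $\D(w_n,\delta)$ pulls back univalently to a neighborhood of $w$. Any simply connected domain disjoint from $X$ pulls back univalently under all iterates. By \eqref{X}, this covers the visits to $W'_k$ at a definite distance from $z'_k$.

Suppose then that $w_n \in W'_k$ is close to $z'_k$. Then $w_{n+1}$ is close to $z_j$ and outside $\ov{W_j}$. Iterating $P^{\circ q}$ takes it to a point $w_m \in E \sm W_j$, where $E$ is a fixed small closed fundamental annulus around $z_j$. The compact set $E \sm W_j$ is disjoint from $P(\kper) \subset W_j \cup \{ z_j \}$. So for a uniform small $\delta$, the disk $\D(w_m,\delta)$ misses $P(\kper)$. Pull this disk back to $w_n$ by the local inverse branches at $z_j$ and $z'_k$. Since $P(\kper)$ is invariant under $P^{\circ q}$, we get a domain in $W_k$ which misses $\kper$, hence misses $X$. This proves the claim.

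Since $w \in J$, the pull-backs of the disks $\D(w_n,\delta/2)$ shrink to $w$. By compactness of $J$, a definite proportion of each of these disks lies outside $K$. By Koebe's theorem the pull-backs have bounded shape and inherit this property. Thus no point of $K_\infty$ is a density point of $K$.
\end{proof}

\section{Openness of straightening}\label{sec:open}

\begin{theorem}\label{open}
The map $\Chi:\NN(t) \to \MM \times \MM$ is open. Hence its inverse is continuous.
\end{theorem}

By Lemma \ref{local} and Theorem \ref{inj}, this is a consequence of the following general statement.

\begin{lemma}\label{rouche}
Let $\chi_1,\chi_2$ be the maps given by {\rm \ref{Ffam}} for two analytic families of quadratic-like maps over a ball $\La \subset \C^2$ centered at $0$. Put $\chi:=(\chi_1,\chi_2)$. Suppose that $\chi(0)=(c_1,c_2) \in \MM \times \MM$ and that $0$ is the only point of its fiber. Then the image of every neighborhood of $0$ contains a neighborhood of $(c_1,c_2)$ in $\MM \times \MM$.
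\end{lemma}

\begin{proof}
The image of a compact neighborhood is closed, and $\Int \MM$ is dense in $\MM$. So it suffices to take points $(c_{1,n},c_{2,n}) \in \Int \MM \times \Int \MM$ tending to $(c_1,c_2)$ and to find, along a subsequence, preimages tending to $0$.

At least one of $\chi_1,\chi_2$ is non-constant, say $\chi_1$. Choose linear coordinates $(u,v)$ such that $\chi_1$ is non-constant on the line $v=0$. By \ref{Ffam} there is an $r>0$ such that $u=0$ is the only solution of $\chi_1(u,0)=c_1$ in $|u| \leq r$, and the image of $|u|=r$ winds $d>0$ times around $c_1$. For $v$ in a small disk and all large $n$, the image of $|u|=r$ under $\chi_1(\cdot,v)$ still winds $d$ times around $c_{1,n}$.

Now $\chi_1$ is holomorphic near $\chi_1^{-1}(c_{1,n})$. So the equation $\chi_1(u,v)=c_{1,n}$ has exactly $d$ solutions in $|u|<r$, counted with multiplicity. By the Weierstrass preparation theorem they are the roots of a monic polynomial $p_{1,n}(u,v)$ of degree $d$ in $u$, whose coefficients are holomorphic in $v$. These coefficients are uniformly bounded, so a subsequence of the $p_{1,n}$ converges to a monic polynomial $p_1$. By continuity of the roots and of $\chi_1$, we have $\chi_1=c_1$ on the zero set of $p_1$. In particular $p_1(u,0)=u^d$, so this zero set is a curve through $0$.

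If $\chi_2$ were constant, this curve would lie in the fiber of $\chi$ through $0$. So $\chi_2$ is non-constant too, and the same construction gives holomorphic functions $p_{2,n} \to p_2$ near $0$. The common zeros of $p_1$ and $p_2$ lie in the fiber, so $0$ is an isolated zero of the holomorphic map $(p_1,p_2)$. Such a zero has positive index. By Rouch\'e's theorem in two variables, the maps $(p_{1,n},p_{2,n})$ have zeros tending to $0$. These are the required preimages.
\end{proof}

\section{Surjectivity of straightening}\label{sec:surj}

To finish the proof of Theorem \ref{B} we need the following

\begin{theorem}\label{surj}
Every $(c,\nu) \in \check{\MM}_t \times \check{\MM}_0$ is equal to $\Chi(P)$ for some $P \in \NN(t)$.
\end{theorem}

The construction has three steps.

{\it Step 1.} Slit the plane of $Q_c$ along the rays $R_c(t_i)$ and insert in each slit a copy of the plane of $Q_\nu$ slit along $R_\nu(0)$. The dynamics survives outside $q+1$ preperiodic sectors (\S\ref{ssec:glue}).

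{\it Step 2.} Widen these sectors until each can hold a conformal copy of the piece that it has to cover (\S\ref{ssec:room}).

{\it Step 3.} Extend the dynamics over the sectors and straighten it. Then read off the external angles and the hybrid classes (\S\ref{ssec:cubic} and \S\ref{ssec:end}).

\subsection{Gluing the quadratic planes}\label{ssec:glue}

Let $Y$ be the disjoint union of copies $Y_0,\ldots,Y_q$ of $\C$. Define $f:Y \to Y$ to be $Q_c$ on $Y_0$. For $i \geq 1$ let $f:Y_i \to Y_{\si(i)}$ be the identity if $i \neq k$ and $Q_\nu$ if $i=k$. In this section $G$ and $\theta$ denote the Green's function and external angle of $Q_c$ on $Y_0$, and those of $Q_\nu$ on the other $Y_i$. Define the {\bit height}
$$
u:=\log_2 G \ \ \text{on} \ Y_0, \qquad u:=q \log_2 G+n \ \ \text{on} \ Y_{\si^n(k)} \quad (1 \leq n \leq q),
$$
with $u=-\infty$ on the filled Julia sets. Then $u \circ f=u+1$, and this remains true if we add a constant to $u$.

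Consider the $2q$ periodic rays $R_c(t_i) \subset Y_0$ and $R_\nu(0) \subset Y_i$ for $1 \leq i \leq q$. By \ref{FM} they land at repelling points. Their other $f$-preimages are the $q+1$ rays $R_c(t_i+1/2) \subset Y_0$ and $R_\nu(1/2) \subset Y_k$, whose landing points are strictly preperiodic and non-critical. Near any one of these rays, of angle $\theta_0$, put $v:=(\theta-\theta_0)/G$. In these coordinates $f$ is the shift $(u,v) \mapsto (u+1,v)$.

Surround each periodic ray by the {\bit periodic sector} $\{ -\infty<u \leq 0, \ |v| \leq 1 \}$, and each of the other $q+1$ rays by the {\bit preperiodic sector} $\{ -\infty<u \leq -1, \ |v| \leq 1 \}$. After adding a large constant to $u$, we may assume that all these sectors are disjoint. Their union is the full preimage of the periodic sectors. Each sector stays at a bounded hyperbolic distance from its ray in the basin of infinity, so it converges to the landing point as $u \to -\infty$. On a sector the function $\log G+\log(1+2\pi \ii v)$ is conformal, so $u+\ii v$ is a quasiconformal coordinate. Let $\mu_0$ be the conformal structure on $Y$ which is defined by $u+\ii v$ on the periodic sectors and is standard elsewhere.

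Now cut the disks $Y_i \cap \{ u \leq 0 \}$ along the periodic rays, keeping the landing points. For each $i \geq 1$ reglue $R_c(t_i) \subset Y_0$ and $R_\nu(0) \subset Y_i$ crosswise: the bank $v=0^-$ of either ray is attached to the bank $v=0^+$ of the other, preserving $u$. The two landing points become one point $w_i$, which we call a {\bit vertex}. The $w_i$ need not be distinct. Call the resulting space $S$, and let $S_i$ be the part coming from $Y_i$. For $i \geq 1$ this part is a closed Jordan domain, attached to $S_0$ along two {\bit seams} $\ga_i^-,\ga_i^+$ which meet at $w_i$. So $S$ is a closed disk, obtained by opening $q$ slits in a disk and filling them with wedges. We label the seams so that $\ga_1^-,\ga_1^+,\ldots,\ga_q^-,\ga_q^+$ are in counterclockwise order.

The coordinate $u+\ii v$ continues across the seams, so $\mu_0$ makes the interior of $S$ a Riemann surface away from the vertices. The gluing commutes with the shift. Hence $f$ induces a map into $S$, still called $f$, on the part of $S':=\{ u \leq -1 \} \subset S$ outside the interiors of the preperiodic sectors.

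Near $w_i$ the map $f^{\circ q}$ is a topologically repelling homeomorphism which preserves $\mu_0$ and each seam. Its orbit space in a punctured neighborhood of $w_i$ is a complex torus, made by cutting and regluing the quotient tori of the repelling points in $Y$. This punctured neighborhood is an end of an infinite cyclic cover of the torus, so $w_i$ is a puncture. Thus the complex structure extends over the vertices.

Each periodic sector $\Si$ has been split into halves $\Si^\pm=\{ 0 \leq \pm v \leq 1 \}$. Between them now lies a closed Jordan domain $D$, bounded by two seams and an arc of $\bd S$. Explicitly, $D=S_i$ if $\Si$ surrounds $R_c(t_i)$, and $D=\ov{S \sm S_i}$ if $\Si$ surrounds $R_\nu(0) \subset Y_i$. We write
$$
\Si^\ast:=\Si^- \cup D \cup \Si^+.
$$
If $f$ maps a preperiodic sector onto $\Si$ in $Y$, then in $S$ it maps the edges $v=\pm 1$ of that sector to the edges of $\Si^\ast$. Our task is to fill in this boundary map so that it covers $D$ conformally.

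\subsection{Making room}\label{ssec:room}

Take a conformal structure of bounded dilatation on $S$ which is invariant under $f$ near the vertices. The quotient by $f^{\circ q}$ of the tip of $D$ at $w_i$ is then isomorphic to $\{ |\im z|<m \}/q\Z$ for a unique $m \in \, ]0,\infty[$. We call $m$ the {\bit width} of $D$. Fix a number $M$ larger than the $\mu_0$-widths of all $2q$ domains $D$.

For $N \geq 1$ define a structure $\mu_N$ on $Y$, hence on $S$, as follows. On the parts $\{ u \leq -N-1 \}$ of the preperiodic sectors use the coordinate $u+\ii Mv$. On the iterated $f$-preimages of these parts use the pull-back. Elsewhere keep $\mu_0$. An orbit that enters a sector moves on through periodic sectors as long as $u \leq 0$. So these preimages are disjoint from each other and from the periodic sectors. Thus $\mu_N$ is well defined and invariant near the vertices, and its dilatation is bounded independently of $N$.

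\begin{lemma}\label{room}
For large $N$, the $\mu_N$-widths of all the domains $D$ are less than $M$.
\end{lemma}

\begin{proof}
We have $\mu_N=\mu_0$ outside the set $\{ -\infty<u \leq -N-1 \}$, and these sets decrease to the empty set. On a fixed fundamental domain of each quotient cylinder, $\mu_N$ therefore tends to $\mu_0$ pointwise with bounded dilatation. Hence the moduli of the cylinders converge.
\end{proof}

Fix such an $N$ and write $\mu:=\mu_N$. Add $N$ to $u$ and redefine $S$, $S'$, the sectors and the domains $D$ with the new height. This only discards a collar of $S$ and does not change the widths. Now $u+\ii Mv$ is a $\mu$-conformal coordinate on the whole of each preperiodic sector, and $f$ preserves $\mu$ on the rest of $S'$. From here on $S$ carries the structure $\mu$.

\begin{lemma}\label{strip}
For each periodic sector $\Si$ there is a quasiconformal homeomorphism $g$ from $\Si^\ast$, with its tip removed, onto the half-strip $\{ \re z \leq 0, \ |\im z| \leq M \}$ which is conformal on $D$ and equals $u \pm \ii M$ on the edges $v=\pm 1$.
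\end{lemma}

\begin{proof}
Let $m<M$ be the width of $D$. On $D$ let $g$ be the Riemann map onto $\{ \re z \leq 0, \ |\im z| \leq m \}$ which sends the tip to $-\infty$ and the outer ends of the two seams to the corners. On the seam adjacent to $\Si^\pm$ it has the form $a_\pm(u) \pm \ii m$. In the coordinate $u+\ii v$ the seams are straight and meet $\bd S$ at right angles. By reflection, $a_\pm$ are analytic diffeomorphisms of $]-\infty,0]$.

The uniformization of the quotient cylinder lifts to a conformal coordinate $\xi$ on the tip of $D$, with $|\im \xi| \leq m$ and $\xi \circ f^{\circ q}=\xi+q$. On each seam, $\xi-u$ is a $q$-periodic analytic function of $u$ and $d\xi/du>0$. After the substitution $z \mapsto \exp(\pi z/(2m))$ in source and target, $g \circ \xi^{-1}$ extends by reflection to a conformal germ fixing $0$. Hence $g-\xi$ has a finite limit at the tip and $dg/d\xi \to 1$. It follows that $a_\pm(u)-u$ is bounded and that $a'_\pm$ is bounded away from $0$ and $\infty$.

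On $\Si^\pm$ use the linear interpolation
$$
g:=(1-|v|)\,(a_\pm(u) \pm \ii m)+|v|\,(u \pm \ii M).
$$
By these bounds and the inequality $m<M$, it is an orientation-preserving bi-Lipschitz map onto $\{ \re z \leq 0, \ m \leq \pm \im z \leq M \}$ in the coordinates $(u,v)$.
\end{proof}

We obtain quasiconformal homeomorphisms
$$
h_\Si:=g^{-1} \circ (u+\ii Mv): \ov{\Si} \to \Si^\ast
$$
which send tip to tip and are the identity on the edges $v=\pm 1$.

\subsection{The cubic and its external angles}\label{ssec:cubic}

Define $F:S' \to S$ by
$$
F:=
\begin{cases}
h_\Si \circ f & \text{on a preperiodic sector whose image in} \ Y \ \text{is} \ \Si, \\
f & \text{elsewhere}.
\end{cases}
$$
The two formulas agree on the edges, and smooth arcs and isolated points are removable. So $F$ is a proper quasiregular map between the interiors of $S'$ and $S$. A generic point of $S_0$ outside the periodic sectors has two preimages in $S_0$ and one in the preperiodic sector of $S_k$. Hence $F$ has degree $3$. Its critical points are $0 \in K_c \subset S_0$ and $0 \in K_\nu \subset S_k$, and both belong to the non-escaping set $K_F$.

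On a preperiodic sector, $g \circ F=u+1+\ii Mv$ is conformal. So $F$ can fail to preserve $\mu$ only at points of preperiodic sectors which it maps into $\Si^\pm$. From there an orbit moves through halves of periodic sectors until it leaves $S'$. Thus an escaping orbit meets such a point at most once, and a non-escaping orbit never does. As in Shishikura's principle \cite{Sh}, pull back $\mu$ from $S \sm S'$ by the iterates of $F$ and keep $\mu$ on $K_F$. This gives an $F$-invariant structure of bounded dilatation, for which $F$ is a cubic-like map with connected Julia set.

By \ref{Fstr}, a quasiconformal map $\Psi$ conjugates $F$ near $K_F$ to a cubic $P$ with connected Julia set. We normalize $P$ to be monic, with the critical points in $S_0$ and $S_k$ corresponding to $\om_1=0$ and $\om_2$. The structure on $K_c$ and $K_\nu$ was never changed, so $\bar{\bd}\Psi=0$ a.e.\ on these sets in their original coordinates.

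\begin{lemma}\label{angles}
After conjugating by $z \mapsto -z$ if necessary, we have $P \in \NN(t)$, $\Psi(K_c) \subset \kcen$ and $\Psi(K_\nu) \subset \kper$. Here $K_\nu$ denotes the copy in $S_k$.
\end{lemma}

\begin{proof}
Lift the seams $\ga_1^-,\ga_1^+,\ldots,\ga_q^+$, in this order and within one period, to the universal cover of the annulus $S \sm K_F$. Write $+1$ for the positive deck generator. Let $\hat{F}$ be the lift of $F$ which sends $\ga_1^-$ to $\ga_{\si(1)}^-$.

Move a point counterclockwise along $\bd S'$. While it crosses $S_i$, its image crosses $S_{\si(i)}$, with one extra full turn exactly when $i=k$. While it moves from $S_i$ to $S_{i+1}$, its angle $\theta$ runs through $]t_i,t_{i+1}[$, and its image crosses $S_\ell$ once for each passage of $2\theta$ through $t_\ell$. Since $2t_i=t_{\si(i)}+e_i$ and $e_1=0$, we get
$$
\hat{F}(\ga_i^-)=\ga_{\si(i)}^- +e_i+[i>k], \qquad \hat{F}(\ga_i^+)=\ga_{\si(i)}^+ +e_i+[i \geq k].
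$$

By \ref{Frays}, the tails of the lifted seams correspond under $\Psi$ to real limiting angles $\hat{x}_i,\hat{y}_i$. The map $\hat{F}$ acts on real angles as $\theta \mapsto 3\theta-n$ for some $n \in \Z$. Comparing with \eqref{digits}, we see that the differences $\delta_i:=\hat{x}_i-x_i$ satisfy $3\delta_i-n=\delta_{\si(i)}$. This forces $\delta_i=n/2$, and likewise $\hat{y}_i-y_i=n/2$. Conjugation by $z \mapsto -z$ adds $1/2$ to all angles, so we may assume that $n$ is even.

Then $R(x_i)$ and $R(y_i)$ land at the repelling point $\Psi(w_i)$, through the same accesses as the images of the seams. They therefore divide the filled Julia set of $P$ as the seams divide $K_F$. In other words, $\Psi(K_F \cap S_i) \subset \ov{W_i}$ for $0 \leq i \leq q$. Since $F=f$ on the filled Julia sets of the $Y_i$, the lemma follows.
\end{proof}

\subsection{The hybrid classes}\label{ssec:end}

It remains to see that the surgery has not changed the hybrid classes. This is done by Douady and Hubbard's uniqueness argument \cite[Chapter I]{DH2}, in the following form.

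\begin{lemma}\label{recog}
Let $c,c' \in \MM$. Let $h$ be a quasiconformal homeomorphism defined near $K_c$, with $h(K_c)=K_{c'}$ and $\bar{\bd}h=0$ a.e.\ on $K_c$. Suppose that $h \circ Q_c=Q_{c'} \circ h$ on a tail of $R_c(\theta)$ for all but finitely many $\theta$. Then $c=c'$.
\end{lemma}

\begin{proof}
The map $\phi_{c'} \circ h \circ \phi_c^{-1}$ extends quasiconformally across the unit circle by reflection. On the circle it preserves orientation and commutes with $z \mapsto z^2$, so it is the identity there. It therefore moves points near the circle by a bounded hyperbolic distance in $\C \sm \ov{\D}$. Setting $B:=\phi_{c'}^{-1} \circ \phi_c$, we conclude that $|h(z)-B(z)| \to 0$ as $z \to K_c$. So the map which equals $h$ on $K_c$ and $B$ elsewhere is a homeomorphism of $\C$. By \ref{Frick} it is conformal. Thus $Q_c$ and $Q_{c'}$ are affinely conjugate, and $c=c'$.
\end{proof}

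\begin{proof}[Proof of Theorem \ref{surj}]
Let $P$ be as in Lemma \ref{angles} and put $(c',\nu'):=\Chi(P)$. The set $\Psi(K_c) \subset \kcen$ is a full continuum which $P$ maps onto itself two-to-one, counting multiplicity. It is therefore completely invariant under the quadratic-like map $P|_U$. So it contains the Julia set $\bd \kcen$, and being full it equals $\kcen$. For the same reason $\Psi(K_\nu)=\kper$.

For $i \in \{ 0,k \}$ define $h_i:Y_i \cap \{ u \leq 0 \} \to S$ to be $h_\Si$ on each periodic sector $\Si \subset Y_i$ and the natural inclusion elsewhere. This is a quasiconformal homeomorphism onto $S$. At points of small height outside the periodic and preperiodic sectors we have
$$
F \circ h_0=h_0 \circ Q_c \quad \text{on} \ Y_0, \qquad F^{\circ q} \circ h_k=h_k \circ Q_\nu \quad \text{on} \ Y_k.
$$
Every external ray other than the axes of the sectors has a tail outside the sectors. Let $\varphi$ and $\psi$ be hybrid equivalences from $P|_U$ to $Q_{c'}$ and from $P^{\circ q}|_V$ to $Q_{\nu'}$. Lemma \ref{recog} applies to $\varphi \circ \Psi \circ h_0$ and to $\psi \circ \Psi \circ h_k$, and gives $(c',\nu')=(c,\nu)$.
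\end{proof}

Thus $\Chi:\NN(t) \to \check{\MM}_t \times \check{\MM}_0$ is a continuous open bijection, which proves Theorem \ref{B}.

\end{document}
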